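\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Ann}{\operatorname{Ann}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fx}{\mathfrak{x}}

\begin{document}

\title{Linear Artin--Rees bounds and the equality of test ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

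\begin{abstract}
Aberbach, Huneke, and Polstra showed that an excellent weakly $F$-regular local ring is strongly $F$-regular if its anti-canonical algebra is Noetherian on the punctured spectrum. We give a short proof of this theorem, and of their criterion for the equality of test ideals, by way of an Artin--Rees bound for ideals with two generators. The proof also shows that the test ideal and the big test ideal coincide in every excellent Cohen--Macaulay normal local domain with such an anti-canonical algebra.
\end{abstract}

\maketitle

\section{Introduction}

Let $R$ be a Noetherian domain of prime characteristic $p>0$. Throughout, $q=p^e$ denotes a power of $p$. An element $r\in R$ lies in the tight closure $\fa^*$ of an ideal $\fa$ if some $c\neq 0$ satisfies $cr^q\in\fa^{[q]}$ for all $q\gg 0$. One calls $R$ \emph{weakly $F$-regular} if $\fa^*=\fa$ for all ideals $\fa$, and \emph{strongly $F$-regular} if for each $c\neq 0$ the map $R\to F^e_*R$ sending $1$ to $F^e_*c$ is pure for some $e$. The second property implies the first. The converse is one of the oldest problems of the theory.

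\begin{conjecture}\label{conj}
An excellent weakly $F$-regular ring is strongly $F$-regular.
\end{conjecture}

Conjecture~\ref{conj} is known for Gorenstein rings \cite{HHTAMS}, for rings of dimension at most $3$ \cite{Williams}, for rings that are $\mathbb{Q}$-Gorenstein on the punctured spectrum \cite{MacCrimmon}, and for graded rings \cite{LyubeznikSmith}. Other cases are phrased in terms of the anti-canonical algebra.\footnote{Let $R$ be a normal local domain with a canonical module $\omega_R$. An ideal $I$ of pure height $1$ is \emph{anti-canonical} if its divisor class is the inverse of that of $\omega_R$, and then $\bigoplus_{n\geq 0}I^{(n)}$ is the \emph{anti-canonical algebra}. It is \emph{Noetherian on the punctured spectrum} if it becomes Noetherian after localizing at any non-maximal prime of $R$. As in \cite{AHP}, to speak of an anti-canonical ideal is to assume that $\omega_R$ exists.} Singh treated the case in which this algebra is Noetherian, see \cite[Corollary~5.9]{CEMS}, and related conditions appear in \cite{Aberbach,AP}. Aberbach, Huneke, and Polstra \cite{AHP} showed that it suffices for the algebra to be Noetherian on the punctured spectrum. They did so by giving a criterion in terms of annihilators of local cohomology and then verifying it. We give short proofs of both steps, each under fewer hypotheses. The criterion is as follows.

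\begin{Theoremx}\label{A}
Let $(R,\fm,k)$ be a $d$-dimensional excellent Cohen--Macaulay normal local domain of prime characteristic $p>0$, with anti-canonical ideal $I$, and let $E$ be an injective hull of $k$. Assume that there are an integer $m\geq 1$ and ideals $\fa_1,\ldots,\fa_{d-2}$ with $\Ht\fa_j\geq d-j+1$ and
\[
\fa_j^{p^e}H^j_\fm\left(R/I^{(mp^e)}\right)=0\qquad\text{for all } e\gg 0.
\]
Then $0^*_E=0^{*fg}_E$. Consequently the test ideal of $R$ equals the big test ideal, and $R$ is strongly $F$-regular if it is weakly $F$-regular.
\end{Theoremx}

\begin{remark}
Theorem~\ref{A} contains the first main theorem of \cite{AHP} and \cite[Theorem~4.10]{AHP}, where $I^{(m)}$ is also assumed to be principal in codimension $2$. The hypothesis concerns the exponents $mp^e$, whereas tight closure concerns the exponents $p^e$. The proof of \cite[Theorem~4.2]{AHP} compares the two through a containment $x_1^{tp^{e_0}}J^{(p^{e-e_0})}\subseteq J^{(p^e)}$, where $J$ has pure height $1$ and $x_1\neq0$, $t$, and $e_0\geq 1$ are fixed. Orders of vanishing along a component of $J$ show that this containment fails for $e\gg 0$. Claim~\ref{claim} below makes the comparison in a different way, so the main theorems of \cite{AHP} hold as stated.
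\end{remark}

\begin{Theoremx}\label{B}
Let $(R,\fm,k)$ be a $d$-dimensional excellent Cohen--Macaulay normal local domain of prime characteristic $p>0$, with anti-canonical ideal $I$. If the anti-canonical algebra is Noetherian on the punctured spectrum, then some $m\geq 1$ has the following properties:
\begin{enumerate}
\item For $1\leq j\leq d-2$, some ideal $\fa_j$ of height $d-j+1$ satisfies $\fa_j^{n}H^j_\fm(R/I^{(mn)})=0$ for all $n\geq 1$;
\item $I^{(m)}R_P$ is principal for every prime $P\neq\fm$ of height $2$.
\end{enumerate}
Moreover, the test ideal of $R$ equals the big test ideal. If $R$ is weakly $F$-regular, then $R$ is strongly $F$-regular, and $m$ can be chosen so that $I^{(m)}R_P$ is principal for every prime $P$ of height $2$.
\end{Theoremx}

\begin{remark}
Excellent weakly $F$-regular local rings are Cohen--Macaulay normal domains \cite{HHTAMS}, so Theorem~\ref{B} contains the second main theorem of \cite{AHP}. The proof given there needs the anti-canonical algebra to be Cohen--Macaulay on the punctured spectrum, and for this reason \cite[Remark~1.5]{AHP} leaves open the equality of test ideals asserted in Theorem~\ref{B}.
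\end{remark}

Section~\ref{sec:ann} obtains the annihilators of Theorem~\ref{B} by counting denominators in the proof of generic freeness. This argument works in any characteristic. It takes the place of Faltings' annihilator theorem, the normalized Rees algebras, and the results of \cite{CEMS} on splinters that are used in \cite{AHP}.

Sections~\ref{sec:AR} and~\ref{sec:test} prove Theorem~\ref{A}. As in \cite{Williams,MacCrimmon,AP,AHP}, the aim is to bound, linearly in $q$, the stage of a direct limit at which an element of $F^e(E)$ vanishes, and we choose parameters from the ideals $\fa_j$ as is done in \cite{AHP}. The simplification comes from presenting $E$ as the cokernel of a map
\[
H^d_\fm(R)\xrightarrow{\ (b,\,-a)\ }H^d_\fm(R)^2
\]
with $a,b\in R$. Frobenius only replaces $a,b$ by $a^q,b^q$, and the required bound becomes an Artin--Rees bound for the ideals $a^nR+b^nR$. We thereby dispense with local cohomology bounds, Koszul cohomology, $S_2$-ifications, and the colon ideal lemmas that compare Frobenius powers of a canonical ideal with its symbolic powers.

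By convention, the unit ideal has infinite height and the zero module has dimension $-1$.

\section{Linear annihilation of local cohomology}\label{sec:ann}

In this section we prove assertions (1) and (2) of Theorem~\ref{B}. The proof of the first lemma follows the d\'evissage by Noether normalization used for Grothendieck's generic freeness theorem and by Raynaud and Gruson \cite{RG}. We only add a count of denominators, similar to the one in \cite[Lemma~2.5]{AHP}.

\begin{lemma}\label{free}
Let $S$ be a Noetherian domain, $Q$ a prime of $S$, and $A=S[T_1,\ldots,T_r]$ a polynomial ring with variables of positive degree. Let $Z=\bigoplus_{n\geq 0}Z_n$ be a finitely generated graded $A$-module such that every $(Z_n)_Q$ is free over $S_Q$. Then there are $s\in S\setminus Q$ and free $S$-submodules $\Lambda_n\subseteq Z_n$ such that $s^{n+1}Z_n\subseteq\Lambda_n$ for all $n\geq 0$.
\end{lemma}

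\begin{proof}
Let $\kappa=S_Q/QS_Q$ and $\overline{Z}=Z\otimes_S\kappa$. We use induction on $\ell=\dim\overline{Z}$, allowing $A$ to vary. If $\overline{Z}=0$, then $Z_Q=0$ by Nakayama's lemma in each degree. Some $s\notin Q$ then kills $Z$, and we take $\Lambda_n=0$.

Let $\ell\geq 0$. Choose homogeneous $f_1,\ldots,f_\ell\in A$ of positive degree whose images form a system of parameters for $\overline{Z}$. Let the polynomial ring $B=S[U_1,\ldots,U_\ell]$, with $\deg U_i=\deg f_i$, act on $Z$ through $U_i\mapsto f_i$. There are finitely many homogeneous $z_i\in Z$ whose images generate $\overline{Z}$ over $B\otimes_S\kappa$. Put $Z'=\sum_i Bz_i$. Nakayama's lemma in each degree gives $Z'_Q=Z_Q$. Hence some $s'\in S\setminus Q$ multiplies into $Z'$ all the elements $T_jz_i$, as well as a finite set of homogeneous $A$-generators of $Z$. In particular $s'T_jZ'\subseteq Z'$. Since $Z_n$ is spanned over $S$ by products of a generator with at most $n$ variables,
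\[
(s')^{n+1}Z_n\subseteq Z'_n.
\]

Among the $z_i$ choose a maximal subset whose images in $\overline{Z}$ are linearly independent over $B\otimes_S\kappa$. Let $\varphi\colon G\to Z'$ be the corresponding map from a graded free $B$-module, and let $Z''$ be its cokernel. In each degree, $\varphi_Q$ is a map of finite free $S_Q$-modules that is injective modulo $Q$, so it is split injective. Therefore every $(Z''_n)_Q$ is free, and $\varphi$ is injective because $G$ is torsion-free over $S$. By maximality, $Z''\otimes_S\kappa$ is a torsion module over $\kappa[U_1,\ldots,U_\ell]$, so its dimension is less than $\ell$.

Induction provides $s''\notin Q$ and free submodules $\Lambda''_n\subseteq Z''_n$ containing $(s'')^{n+1}Z''_n$. The preimage $\Lambda_n\subseteq Z'_n$ of $\Lambda''_n$ is an extension of $\Lambda''_n$ by $G_n$, so it is free, and it contains $(s's'')^{n+1}Z_n$.
\end{proof}

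\begin{proposition}\label{ext}
Let $(R,\fm,k)$ be a Cohen--Macaulay local ring with canonical module $\omega_R$, let $L$ be an ideal, and let $i\geq 1$. There is an ideal $\fa$ such that $\fa^n\Ext^i_R(L^n,\omega_R)=0$ for all $n\geq 1$, and such that each minimal prime of $\fa$ lies in the support of $\Ext^l_R(L^n,\omega_R)$ for some $l\geq i$ and $n\geq 1$.
\end{proposition}

\begin{proof}
Consider the ideal
\[
\fb'=\{s\in\widehat{R}\mid \text{for some $C$, } s^{Cn}\big(\Ext^i_R(L^n,\omega_R)\otimes_R\widehat{R}\big)=0\text{ for all }n\geq 1\},
\]
and let $\fb=\fb'\cap R$. Since $\fb$ is finitely generated and $\widehat{R}$ is faithfully flat, a large power $\fa$ of $\fb$ has the stated annihilation property. Let $P$ be a minimal prime of $\fb$. The map $R/\fb\to\widehat{R}/\fb'$ is injective, so $P=P'\cap R$ for some prime $P'\supseteq\fb'$. Suppose that $P$ lies in none of the supports in question.

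Let $S$ be a complete regular local ring mapping onto $\widehat{R}$, let $Q\subseteq S$ be the preimage of $P'$, and let $h=\dim S-\dim R$. By local duality,
\[
\Ext^l_R(L^n,\omega_R)\otimes_R\widehat{R}\cong\Ext^{l+h}_S(L^n\widehat{R},S).
\]
For $l\geq i$ these modules vanish at $Q$, also when $n=0$. Hence $(L^n\widehat{R})_Q$ has projective dimension at most $i+h-1$ over $S_Q$ for every $n\geq 0$.

The Rees algebra $\bigoplus_{n\geq 0}L^n\widehat{R}$ is a graded quotient of a polynomial ring $A$ over $S$. Let $Z$ be its $(i+h-1)$st syzygy in a minimal graded free resolution over $A$. Then $Z_n$ is an $(i+h-1)$st syzygy of $L^n\widehat{R}$ over $S$, so $(Z_n)_Q$ is free. By Lemma~\ref{free} there is $s\in S\setminus Q$ such that, for every $n$, multiplication by $s^{n+1}$ on $Z_n$ factors through a free module. Thus $s^{n+1}$ kills $\Ext^1_S(Z_n,S)\cong\Ext^{i+h}_S(L^n\widehat{R},S)$. The image of $s$ in $\widehat{R}$ therefore lies in $\fb'\subseteq P'$, a contradiction.
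\end{proof}

\begin{theorem}\label{linear}
Let $(R,\fm,k)$ be a $d$-dimensional Cohen--Macaulay normal local domain with a canonical module. Let $I$ be an ideal of pure height $1$ such that $\bigoplus_{n\geq 0}I^{(n)}$ is Noetherian on the punctured spectrum. Then some $m\geq 1$ satisfies (1) and (2) of Theorem~\ref{B}.
\end{theorem}

\begin{proof}
We choose $m$ as in \cite{AP,AHP}. Let $P\neq\fm$ be a prime. Some Veronese subalgebra of $\bigoplus I^{(n)}R_P$ is standard graded, so there is $m_P\geq1$ such that all the modules $I^{(m_Pn)}/(I^{(m_P)})^n$ vanish at $P$. The powers of an ideal have only finitely many associated primes in total \cite{Brodmann}. Hence the union of the supports of these modules is closed, and they all vanish on one neighborhood of $P$. Cover the punctured spectrum by finitely many such neighborhoods, let $m$ be a common multiple of the corresponding integers $m_P$, and put $L=I^{(m)}$. Then $I^{(mn)}/L^n$ has finite length for every $n$.

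(1) Let $1\leq j\leq d-2$ and $i=d-1-j$. We have
\[
H^j_\fm(R/I^{(mn)})\cong H^{j+1}_\fm(I^{(mn)})\cong H^{j+1}_\fm(L^n),
\]
and the last module is the Matlis dual of $\Ext^i_R(L^n,\omega_R)$. It is therefore killed by $\fa^n$, with $\fa$ as in Proposition~\ref{ext}. Let $P$ be a prime of height at most $i+1$. Then $P\neq\fm$, so $L^nR_P$ is reflexive and has depth at least $\min\{2,\Ht P\}$. By local duality over $R_P$, we get $\Ext^l_R(L^n,\omega_R)_P=0$ for all $l\geq i$ and all $n$. Thus $\Ht\fa\geq i+2=d-j+1$, and any ideal $\fa_j\subseteq\fa$ of height $d-j+1$ will do.

(2) Let $P\neq\fm$ have height $2$. We may assume that $L\subseteq P$. An element of $P$ outside the minimal primes of $I$ is a nonzerodivisor on every $R_P/L^nR_P$, and hence on the $2$-dimensional associated graded ring of $LR_P$. So $LR_P$ has analytic spread at most $1$, and some power of it has a principal reduction \cite[Proposition~8.3.8]{SH}. Principal ideals of the normal domain $R_P$ are integrally closed, so that power is principal. Therefore $LR_P$ is invertible, and hence principal.
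\end{proof}

\section{Tight closure, the injective hull, and Artin--Rees bounds}\label{sec:AR}

From now on, $(R,\fm,k)$ is a $d$-dimensional excellent Cohen--Macaulay normal local domain of prime characteristic $p>0$ with anti-canonical ideal $I$. We write $H=H^d_\fm(R)$, and $E\cong H^d_\fm(\omega_R)$ is an injective hull of $k$.

\subsection{Tight closure}\label{sec:tc}

Let $F^e$ denote base change along the $e$th iterate of Frobenius. For an element $\eta$ of a module $M$, write $\eta^q$ for $1\otimes\eta\in F^e(M)$. Then $\eta\in 0^*_M$ means that some $c\neq 0$ kills $\eta^q$ for all $q\gg 0$, and $0^{*fg}_M$ is the union of the modules $0^*_{M'}$ over the finitely generated submodules $M'\subseteq M$. Always $0^{*fg}_M\subseteq 0^*_M$. We use two standard facts.
\begin{itemize}
\item The test ideal of $R$ is $\Ann_R(0^{*fg}_E)$ and the big test ideal is $\Ann_R(0^*_E)$. The ring $R$ is weakly $F$-regular exactly when $0^{*fg}_E=0$, and strongly $F$-regular exactly when $0^*_E=0$. See \cite[Proposition~8.23]{HHJAMS} and \cite[Proposition~7.1.2]{SmithThesis}.
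\item Being reduced, excellent, and local, $R$ has a test element: there is $c_0\neq 0$ with $c_0\fa^*\subseteq\fa$ for all ideals $\fa$ \cite[Theorem~6.1]{HHTAMS}.
\end{itemize}

Given a system of parameters $x_1,\ldots,x_d$, put $\fx_t=(x_1^t,\ldots,x_d^t)$ and $H_t=(0:_H\fx_t)$. Because $R$ is Cohen--Macaulay, the maps in the system $H=\varinjlim R/\fx_t$ are injective and identify $R/\fx_t$ with $H_t$. The usual isomorphism $F^e(H)\cong H$ identifies $F^e(H_t)$ with $H_{tq}$. It follows that $0^*_H=\bigcup_t\fx_t^*/\fx_t$, and so
\begin{equation}\label{test}
c_0\cdot 0^*_H=0.
\end{equation}

\subsection{A presentation of the injective hull}

Choose $a\in I$ that generates $I$ locally at each of its minimal primes. The divisorial ideal $J=(aR:_RI)$ is isomorphic to $\omega_R$ and lies in no minimal prime of $I$. Choose $b\in J$ outside all of these primes, and set
\[
\fc_n=a^nR+b^nR.
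\]

\begin{lemma}\label{present}
With this notation, the following hold:
\begin{enumerate}
\item $E\cong H^2/\{(b\zeta,-a\zeta)\mid\zeta\in H\}$;
\item $H^j_\fm(R/\fc_n)$ embeds in $H^{j+1}_\fm(R/I^{(n)})$ for all $j\leq d-2$ and $n\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\nu$ be the valuation of a height $1$ prime. If $\nu(I)>0$, then $\nu(a)=\nu(I)$ and $\nu(b)=\nu(J)=0$. Otherwise $\nu(a)=\nu(J)\leq\nu(b)$. It follows that $J/\fc_1$ vanishes in codimension $1$, and that $(a^nR:_Rb^n)=I^{(n)}$.

(1) The map $R^2/R\cdot(b,-a)\to J$ given by $(r_1,r_2)\mapsto r_1a+r_2b$ has torsion kernel and has cokernel $J/\fc_1$. It therefore becomes an isomorphism under $H^d_\fm(-)\cong-\otimes_RH$.

(2) Apply local cohomology to the exact sequence
\[
0\to R/I^{(n)}\xrightarrow{\ \cdot b^n\ }R/a^nR\to R/\fc_n\to 0,
\]
whose middle term has depth $d-1$.
\end{proof}

\subsection{An Artin--Rees bound}

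The next lemma uses the familiar induction on annihilators of local cohomology that underlies $p$-standard systems of parameters, see \cite{Schenzel,CC}. Parameters of this kind were used to obtain uniform Artin--Rees bounds in \cite{AHS}.

\begin{lemma}\label{AR}
Let $\fc$ be an ideal and $y_1,\ldots,y_d$ a system of parameters of $R$ such that $(y_1,\ldots,y_{d-j})H^j_\fm(R/\fc)=0$ for $0\leq j\leq d-1$. Then for all $t\geq 1$,
\[
\fc\cap(y_1^{t+2^d},\ldots,y_d^{t+2^d})\subseteq(y_1^t,\ldots,y_d^t)\,\fc.
\]
\end{lemma}

\begin{proof}
Put $T=t+2^d$ and $M_i=R/(\fc+(y_{i+1}^T,\ldots,y_d^T))$ for $1\leq i\leq d$. We prove the following by descending induction on $i$:
\begin{itemize}
\item[$(\mathrm{a}_i)$] $y_l^{2^{d-i}}H^j_\fm(M_i)=0$ whenever $l\geq 1$, $j\geq 0$, and $l+j\leq i$;
\item[$(\mathrm{b}_i)$] $(0:_{M_i}y_i^T)=H^0_\fm(M_i)$.
\end{itemize}
Statement $(\mathrm{a}_d)$ is the hypothesis. Assume $(\mathrm{a}_i)$. Let $P\in\Ass(M_i)$ contain $y_i$, and let $j=\dim R/P$. Then $P$ contains $y_i,\ldots,y_d$, so $j<i$. By local duality over $R_P$ we have $\Ext^{d-j}_R(M_i,\omega_R)_P\neq 0$, so by local duality over $R$ the prime $P$ contains $\Ann_R H^j_\fm(M_i)$. Hence $P$ also contains $y_1,\ldots,y_{i-j}$. If $j\geq 1$, we have found $d-j+1$ distinct members of a system of parameters in $P$, which is impossible. So $P=\fm$. This gives the inclusion $\subseteq$ in $(\mathrm{b}_i)$, and $(\mathrm{a}_i)$ gives the other. Now there is an exact sequence
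\[
0\to M_i/H^0_\fm(M_i)\xrightarrow{\ \cdot y_i^T\ }M_i\to M_{i-1}\to 0
\]
for $i\geq 2$. It yields exact sequences $H^j_\fm(M_i)\to H^j_\fm(M_{i-1})\to H^{j+1}_\fm(M_i)$, and $(\mathrm{a}_{i-1})$ follows.

Let $z\in\fc\cap(y_i^T,\ldots,y_d^T)$, and write $z\equiv y_i^Tr$ modulo $(y_{i+1}^T,\ldots,y_d^T)$. By $(\mathrm{b}_i)$ and $(\mathrm{a}_i)$, the image of $r$ in $M_i$ is killed by $y_i^{2^d}$. So $y_i^{2^d}r\equiv w$ modulo $(y_{i+1}^T,\ldots,y_d^T)$ for some $w\in\fc$, and then
\[
z-y_i^tw\in\fc\cap(y_{i+1}^T,\ldots,y_d^T).
\]
Applying this for $i=1,\ldots,d$ in turn proves the lemma.
\end{proof}

\section{Equality of the two test ideals}\label{sec:test}

\subsection{Approximate relations}

Regard $R^2=R\times R$ as a ring. Given a system of parameters $x_1,\ldots,x_d$ and integers $n\geq0$ and $t\geq 1$, define
\[
\Sigma_n=\{(u,v)\in R^2\mid ub^n=va^n\},\qquad
\Sigma_n(t)=\{(u,v)\in R^2\mid ub^n-va^n\in\fx_t\}.
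\]
These are the relations and the approximate relations on the generators of $\fc_n$. Let $\sigma=(a,b)$ and $\bar\sigma=(b,a)$ in $R^2$, so that $\sigma\bar\sigma$ is the scalar $ab$. The following rules are immediate:
\begin{itemize}
\item $\Sigma_n\Sigma_{n'}\subseteq\Sigma_{n+n'}$ and $\Sigma_n(t)\Sigma_{n'}(t)\subseteq\Sigma_{n+n'}(t)$;
\item if $f\in\Sigma_n(t)$ then $f^q\in\Sigma_{nq}(tq)$;
\item $\sigma\in\Sigma_1$ and $\bar\sigma\,\Sigma_{n+1}\subseteq\Sigma_n$.
\end{itemize}
For $f=(u,v)\in R^2$ and $\eta=(\eta_1,\eta_2)\in H^2$, put $\langle f,\eta\rangle=u\eta_1+v\eta_2\in H$. Then $\langle f,\eta\rangle^q=\langle f^q,\eta^q\rangle$.

The next two lemmas express the hypothesis and the conclusion of Theorem~\ref{A} in these terms.

\begin{lemma}\label{lift}
Under the hypotheses of Theorem~\ref{A}, there is a system of parameters $x_1,\ldots,x_d$ such that for all $q\gg 0$ and all $t\geq 1$,
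\[
\Sigma_{mq}\big((t+2^d)q\big)\subseteq\Sigma_{mq}+\fx_{tq}R^2.
\]
\end{lemma}

\begin{proof}
For $0\leq j\leq d-1$ define $\fb_j=\fa_{j+1}$ if $j\leq d-3$, $\fb_{j}=(I+bR)^{2m}$ if $j=d-2$, and $\fb_{j}=a^mR$ if $j=d-1$. Then $\Ht\fb_j\geq d-j$. By Lemma~\ref{present}(2), and because $a^{mq}$ and $b^{mq}$ kill $R/\fc_{mq}$, we have $\fb_j^qH^j_\fm(R/\fc_{mq})=0$ for $q\gg 0$.

The ideal $\fm\cap\fb_0\cap\cdots\cap\fb_{d-i}$ has height at least $i$. By prime avoidance there is a system of parameters whose $i$th member $x_i$ lies in this ideal for each $i$. Lemma~\ref{AR} with $y_i=x_i^q$ gives
\[
\fc_{mq}\cap\fx_{(t+2^d)q}\subseteq\fx_{tq}\,\fc_{mq}.
\]
So if $(u,v)\in\Sigma_{mq}((t+2^d)q)$, then $ub^{mq}-va^{mq}=u'b^{mq}-v'a^{mq}$ with $u',v'\in\fx_{tq}$, and $(u-u',v-v')\in\Sigma_{mq}$.
\end{proof}

\begin{lemma}\label{fg}
Let $\eta\in H^2$. Suppose that there are $c\neq 0$ and $N\geq 1$ such that $c\langle f,\eta^q\rangle=0$ for all $q\gg 0$ and all $f\in\Sigma_q(Nq)$. Then the image of $\eta$ in $E$ lies in $0^{*fg}_E$.
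\end{lemma}

\begin{proof}
After enlarging $N$ we may assume that $\eta\in H_N^2$. Let $q\gg 0$. The hypothesis says that there is a well-defined $R$-linear map
\[
\lambda\colon(\fc_q+\fx_{Nq})/\fx_{Nq}\to H,\qquad ub^q-va^q\mapsto c(u\eta_1^q+v\eta_2^q).
\]
Applying $H^d_\fm$ to $R\xrightarrow{\cdot a}J\subseteq R$ shows that multiplication by $a$ on $H$ factors through the injective module $E$. Hence $a\lambda$ extends to a map $R/\fx_{Nq}\to H$. The image $\zeta$ of $1$ lies in $H_{Nq}$ and satisfies
\[
ac\,\eta^q=(b^q\zeta,-a^q\zeta).
\]
Let $M=H_N^2/(b,-a)H_N$, a finitely generated module that maps to $E$. We have shown that $ac\,\eta^q$ vanishes in $F^e(M)=H_{Nq}^2/(b^q,-a^q)H_{Nq}$ for all $q\gg 0$. So the class of $\eta$ lies in $0^*_M$, and its image in $E$ lies in $0^{*fg}_E$.
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{A}]
If $p$ divides $m$, then the hypothesis for $m$ implies the hypothesis for $m/p$. We may therefore assume that $p\nmid m$, and fix a power $q_1$ of $p$ of the form $q_1=\ell m+1$ with $\ell\geq 1$. Choose $x_1,\ldots,x_d$ as in Lemma~\ref{lift}.

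Let $\eta\in H_t^2$ represent an element of $0^*_E$. By Lemma~\ref{present}(1) we have $F^e(E)=H^2/(b^q,-a^q)H$. So there are $c\neq 0$ and $q_0$ such that $c\eta^q\in(b^q,-a^q)H$ for all $q\geq q_0$. It follows that
\begin{equation}\label{exact}
c\langle f,\eta^q\rangle=0\qquad\text{for all $q\geq q_0$ and $f\in\Sigma_q$.}
\end{equation}
Put $T=tq_1$ and $N=T+2^d$. After enlarging $q_0$, we have for all $q\geq q_0$ that
\begin{equation}\label{approx}
\Sigma_{mq}(Nq)\subseteq\Sigma_{mq}+\fx_{Tq}R^2\qquad\text{and}\qquad\fx_{Tq}\,\eta^{q_1q}=0.
\end{equation}
If $m=1$, then \eqref{approx} extends \eqref{exact} to all $f\in\Sigma_q(Nq)$, and Lemma~\ref{fg} finishes the proof. For general $m$ we apply \eqref{approx} twice.

\begin{claim}\label{claim}
If $q\geq q_0$ and $f\in\Sigma_q(Nq)$, then $\theta=\langle f,\eta^q\rangle$ lies in $0^*_H$.
\end{claim}

\begin{proof}[Proof of Claim]
Since $f^m\in\Sigma_{mq}(Nq)$, there is $g\in\Sigma_{mq}$ with $g\equiv f^m$ modulo $\fx_{Tq}$. This ideal kills $\eta^{q_1q}$, so
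\begin{equation}\label{theta}
\theta^{q_1}=\langle f^{\ell m+1},\eta^{q_1q}\rangle=\langle fg^\ell,\eta^{q_1q}\rangle.
\end{equation}
Let $q'$ be any power of $p$. Write $(m-1)q'=jm+r$ with $0\leq r<m$, and note that $0\leq j\leq\ell q'$. Since $rq+qq'+jmq=mqq'$, we have
\[
\sigma^{rq}f^{q'}g^j\in\Sigma_{mqq'}(Nqq').
\]
By \eqref{approx} for $qq'$, this element is congruent modulo $\fx_{Tqq'}$ to some $h\in\Sigma_{mqq'}$. Put $h'=\bar\sigma^{rq}\,h\,g^{\ell q'-j}$. Since $mqq'-rq+(\ell q'-j)mq=q_1qq'$, we have
\[
h'\in\Sigma_{q_1qq'}\qquad\text{and}\qquad h'\equiv(ab)^{rq}(fg^\ell)^{q'}\pmod{\fx_{Tqq'}}.
\]
The ideal $\fx_{Tqq'}$ kills $\eta^{q_1qq'}$. Hence \eqref{theta} and \eqref{exact} give
\[
c(ab)^{rq}\,\theta^{q_1q'}=c\langle h',\eta^{q_1qq'}\rangle=0.
\]
Thus the nonzero element $c(ab)^{mq}$, which is independent of $q'$, kills $\theta^{q_1q'}$ for every $q'$. This proves the claim.
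\end{proof}

By Claim~\ref{claim} and \eqref{test}, $c_0\langle f,\eta^q\rangle=0$ for all $q\geq q_0$ and $f\in\Sigma_q(Nq)$. Lemma~\ref{fg} shows that the class of $\eta$ lies in $0^{*fg}_E$. Therefore $0^*_E=0^{*fg}_E$, and the remaining assertions follow from the facts recalled in Section~\ref{sec:tc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Theorem~\ref{linear} gives (1) and (2). Taking $n=p^e$ in (1), Theorem~\ref{A} shows that the two test ideals agree, and that $R$ is strongly $F$-regular if it is weakly $F$-regular.

The last assertion adds to (2) only when $d=2$ and $P=\fm$. In that case (1) is vacuous, and we argue as in the introduction of \cite{AHP}. An excellent weakly $F$-regular local ring is pseudo-rational \cite{SmithRational}, so in dimension $2$ it is a rational singularity \cite{Lipman78} and has finite divisor class group \cite[Proposition~17.1]{Lipman69}. Take $m$ to be the order of the class of $I$.
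\end{proof}

\begin{thebibliography}{CEMS18}

\bibitem[Abe02]{Aberbach}
I.~M. Aberbach.
\newblock Some conditions for the equivalence of weak and strong $F$-regularity.
\newblock {\em Comm. Algebra}, 30(4):1635--1651, 2002.

\bibitem[AHP23]{AHP}
I.~Aberbach, C.~Huneke, and T.~Polstra.
\newblock On the equality of test ideals.
\newblock arXiv:2301.02202, 2023. All references are to the arXiv version.

\bibitem[AHS14]{AHS}
I.~M. Aberbach, A.~Hosry, and J.~Striuli.
\newblock Uniform Artin--Rees bounds for syzygies.
\newblock arXiv:1406.2866, 2014.

\bibitem[AP19]{AP}
I.~Aberbach and T.~Polstra.
\newblock Local cohomology bounds and test ideals.
\newblock arXiv:1909.11231, 2019.

\bibitem[Bro79]{Brodmann}
M.~Brodmann.
\newblock Asymptotic stability of $\Ass(M/I^nM)$.
\newblock {\em Proc. Amer. Math. Soc.}, 74(1):16--18, 1979.

\bibitem[CC13]{CC}
N.~T. Cuong and D.~T. Cuong.
\newblock Local cohomology annihilators and Macaulayfication.
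\newblock arXiv:1305.5609, 2013.

\bibitem[CEMS18]{CEMS}
A.~Chiecchio, F.~Enescu, L.~E. Miller, and K.~Schwede.
\newblock Test ideals in rings with finitely generated anti-canonical algebras.
\newblock {\em J. Inst. Math. Jussieu}, 17(1):171--206, 2018.

\bibitem[HH90]{HHJAMS}
M.~Hochster and C.~Huneke.
\newblock Tight closure, invariant theory, and the Brian\c{c}on--Skoda theorem.
\newblock {\em J. Amer. Math. Soc.}, 3(1):31--116, 1990.

\bibitem[HH94]{HHTAMS}
M.~Hochster and C.~Huneke.
\newblock $F$-regularity, test elements, and smooth base change.
\newblock {\em Trans. Amer. Math. Soc.}, 346(1):1--62, 1994.

\bibitem[Lip69]{Lipman69}
J.~Lipman.
\newblock Rational singularities, with applications to algebraic surfaces and unique factorization.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 36:195--279, 1969.

\bibitem[Lip78]{Lipman78}
J.~Lipman.
\newblock Desingularization of two-dimensional schemes.
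\newblock {\em Ann. of Math. (2)}, 107(1):151--207, 1978.

\bibitem[LS99]{LyubeznikSmith}
G.~Lyubeznik and K.~E. Smith.
\newblock Strong and weak $F$-regularity are equivalent for graded rings.
\newblock {\em Amer. J. Math.}, 121(6):1279--1290, 1999.

\bibitem[Mac96]{MacCrimmon}
B.~C. MacCrimmon.
\newblock {\em Strong $F$-regularity and boundedness questions in tight closure}.
\newblock Ph.D. thesis, University of Michigan, 1996.

\bibitem[RG71]{RG}
M.~Raynaud and L.~Gruson.
\newblock Crit\`eres de platitude et de projectivit\'e.
\newblock {\em Invent. Math.}, 13:1--89, 1971.

\bibitem[Sch82]{Schenzel}
P.~Schenzel.
\newblock Cohomological annihilators.
\newblock {\em Math. Proc. Cambridge Philos. Soc.}, 91(3):345--350, 1982.

\bibitem[SH06]{SH}
I.~Swanson and C.~Huneke.
\newblock {\em Integral closure of ideals, rings, and modules}.
\newblock London Math. Soc. Lecture Note Series 336, Cambridge University Press, 2006.

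\bibitem[Smi93]{SmithThesis}
K.~E. Smith.
\newblock {\em Tight closure of parameter ideals and $F$-rationality}.
\newblock Ph.D. thesis, University of Michigan, 1993.

\bibitem[Smi97]{SmithRational}
K.~E. Smith.
\newblock $F$-rational rings have rational singularities.
\newblock {\em Amer. J. Math.}, 119(1):159--180, 1997.

\bibitem[Wil95]{Williams}
L.~J. Williams.
\newblock Uniform stability of kernels of Koszul cohomology indexed by the Frobenius endomorphism.
\newblock {\em J. Algebra}, 172(3):721--743, 1995.

\end{thebibliography}

\end{document}
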